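# Which big mapping class groups have a quasi-isometry type?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every orientable surface of infinite type, we determine whether its mapping class group is coarsely bounded, and whether it is generated by a coarsely bounded set. This completes the classification of Mann and Rafi, which assumed tameness. The answer involves Grothendieck groups of monoids of subsurfaces, and every countable abelian group occurs as such a Grothendieck group. We deduce that every countable abelian group is coarsely equivalent to a big mapping class group, and that a finitely generated group is quasi-isometric to a big mapping class group if and only if it is virtually abelian.

## 1. Introduction

Let $\Sigma$ be a connected oriented surface of infinite type without boundary. Let $E$ be its end space, $E_\infty$ its set of nonplanar ends, and $G=\operatorname{Map}(\Sigma)$. A subset of $G$ is *coarsely bounded* (CB) if it is bounded in every compatible left-invariant metric. By Rosendal [Ro], $G$ has a canonical quasi-isometry type exactly when it is generated by a CB set.

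### 1.1. Previous results

Mann and Rafi [MR] determined, for all $\Sigma$, when $G$ is locally CB. They determined when $G$ is CB, and when it is CB generated, only for end spaces that are *tame* or countable.

Jiménez Rolland and Morales [JM] took up the non-tame case for surfaces with a unique maximal end. They proved that a locally CB group is then CB exactly when the genus is $0$ or $\infty$. They also stated that it is always CB generated. Theorem D below shows that this second statement is false.

Later classification results assume that $\Sigma$ is *stable*, a strong form of tameness. In that setting a CB generated $G$ has asymptotic dimension $0$ or $\infty$ [GRV, KS], and it is either hyperbolic or of infinite coarse rank [BQR, BV]. Few quasi-isometry types are known explicitly; see [SC], [DHL] and [Ro2, Problem 2].

### 1.2. The invariants

Let $\mathbb M$ be the commutative monoid of homeomorphism classes of connected orientable surfaces without boundary, under connected sum. Write $v\le w$ if $w=v+v'$ for some $v'$. An *ideal* is a downward closed submonoid $I$. An element $u\in I$ is an *order unit* if every $w\in I$ satisfies $w\le nu$ for some $n$. It is *largest* if $n=1$ always works. The Grothendieck group of $I$ is denoted $K_0(I)$.

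A *piece* of $\Sigma$ is the closure $D$ of one side of a separating simple closed curve. Capping its boundary gives a class $[D]\in\mathbb M$. Each end $x$ determines an ideal
$$I_x=\{w:\text{every neighbourhood of }x\text{ contains a piece of class }w\text{ not containing }x\}.$$
A piece $D$ is *centred* at its end $x$ if every piece in $D$ not containing $x$ has class in $I_x$. A centred piece has genus $0$ or $\infty$.

A *decomposition* of $\Sigma$ is a family of disjoint pieces $D_1,\dots,D_m$, centred at ends $x_1,\dots,x_m$, such that:

- the closure $K$ of their complement is compact, and is planar if $\Sigma$ has infinite genus;
- $m$ is as small as possible.

A decomposition exists whenever $G$ is locally CB (Lemma 2.4). Put $I_i=I_{x_i}$ and $I_{ij}=I_i\cap I_j$.

The *flux group* $F$ is the abelian group generated by symbols $v_{ij}$, for $i\ne j$ and $v\in I_{ij}$. The symbols are additive in $v$ and satisfy
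$$v_{ij}+v_{ji}=0,\qquad v_{ij}+v_{jk}+v_{ki}=0$$
whenever all terms are defined.

An index $i$ is *exceptional* if $\Sigma$ is planar and either $m=1$, or $m=2$ and $I_i$ contains the other ideal. The surface is *two-sided* if $m=2$, $K$ is an annulus and $I_1=I_2$. We then call $I=I_1$ its ideal.

### 1.3. Results

**Theorem A.** *$G$ is CB generated if and only if it is locally CB and one (equivalently, every) decomposition satisfies the following.*

1. *For every $S\subset\{1,\dots,m\}$, the ideal $J_S=\sum_{i\in S,\,j\notin S}I_{ij}$ has an order unit.*
2. *$F$ is finitely generated.*
3. *For every non-exceptional $i$ with $D_i$ planar, $I_i$ has an order unit and $K_0(I_i)$ is finitely generated.*

Recall that $E$ is *self-similar* if, in every finite clopen partition of $E$, some part contains a clopen copy of $(E,E_\infty)$.

**Theorem B.** *$G$ is CB if and only if either $\Sigma$ has genus $0$ or $\infty$ and $E$ is self-similar, or $\Sigma$ is two-sided, its ideal $I$ has a largest element, and $K_0(I)$ is finite.*

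**Theorem C.** *Suppose $G$ is CB generated but not CB. If $\Sigma$ is two-sided and its ideal $I$ has a largest element, then $G$ is quasi-isometric to $\mathbb Z^n$, where $n=\operatorname{rank}K_0(I)$. Otherwise $G$ has infinite asymptotic dimension and is not quasi-isometric to any proper metric space.*

**Theorem D.** *Let $\Gamma$ be a nonzero countable abelian group.*

*(a) There is a planar two-sided surface whose mapping class group is coarsely equivalent to $\Gamma$.*

*(b) For each $1\le g<\infty$ there is a surface of genus $g$, with self-similar end space and a unique maximal end, whose mapping class group is locally CB, and is CB generated if and only if $\Gamma$ is finitely generated.*

Finitely generated groups quasi-isometric to $\mathbb Z^n$ are virtually abelian [DK]. Theorems C and D therefore give:

**Corollary E.** *A finitely generated group is quasi-isometric to a CB generated big mapping class group if and only if it is virtually abelian. Every finite asymptotic dimension and every finite coarse rank occurs among such mapping class groups.*

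So both dichotomies known for stable surfaces fail in general.

Conditions (1) and (2) replace Mann and Rafi's conditions "not of limit type" and "finite rank". The group $F$ generalizes the integer fluxes of [APV, MR]. Condition (3) has no counterpart in [MR], and no condition on the end space alone could replace it: the planar surface with the same end space as in Theorem D(b) has a CB mapping class group.

Theorem D(b) with $\Gamma=\mathbb Q$ contradicts [JM, Theorem 1.5]. The proof there uses [JM, Lemma 6.1], quoted from [MR, Observation 6.9]. It asserts that the pointwise stabilizer of a finite-type subsurface, together with finitely many Dehn twists, generates a group containing all Dehn twists. Section 4 shows that this fails for our example. We do not use that assertion.

## 2. Preliminaries

We use the classification of surfaces [Ri] and the resulting change of coordinates principle freely. A *band sum* $D\natural D'$ of disjoint pieces is a regular neighbourhood of their union with a connecting arc. It is a piece of class $[D]+[D']$. We write $G(D)$ for the group of mapping classes supported in $D$, and $t\in\mathbb M$ for the torus.

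### 2.1. Generation

A subset $Y$ of a Polish group is CB if and only if, for every identity neighbourhood $V$, we have $Y\subset(\Phi V)^k$ for some finite set $\Phi$ and some $k$. Moreover, CB generated Polish groups are locally CB [Ro].

A group is *finitely generated over* a subgroup if it is generated by that subgroup and a finite set. Say that a topological group has *property* (FG) if it is finitely generated over every open subgroup. Since $G$ has a basis of open subgroups at the identity,
$$G\text{ is CB generated}\iff G\text{ is locally CB and has (FG)}.$$
Property (FG) passes to open normal subgroups of finite index. Indeed, given an open subgroup $V$, apply (FG) to the intersection of the conjugates of $V$ by a transversal, and use Schreier's lemma.

A subset $Z$ of a commutative monoid has the *two-out-of-three property* if, whenever two of $v,w,v+w$ lie in $Z$, so does the third.

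**Lemma 2.1.** *Let $Z\subset M$ have this property. If every element of $M$ is $\le$ an element of $Z$, and $Z$ generates $K_0(M)$, then $Z=M$.*

*Proof.* Given $w\in M$, there are $z,z'\in Z$ and $c\in M$ with $w+z'+c=z+c$. Enlarging $c$, we may assume $c\in Z$. Then $w\in Z$. ∎

### 2.2. Handles as marked points

A *handle system* is a locally finite family $\mathcal H$ of disjoint one-holed tori such that collapsing each to a point leaves a planar surface. Handle systems exist [Ri]. In the end compactification of the collapsed surface, which is a sphere, the set $\hat E=E\cup\mathcal H$ is compact and totally disconnected. The points of $\mathcal H$ are isolated in $\hat E$ and accumulate exactly on $E_\infty$.

All homeomorphisms between subsets of $\hat E$ are required to preserve $\mathcal H$. Let $Q=\operatorname{Homeo}(\hat E)$, and let $\mathfrak S\lhd Q$ be the group of finitely supported permutations of $\mathcal H$. Let $N\lhd G$ be the closure of the group generated by all Dehn twists, that is, of the compactly supported classes.

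A subsurface is *adapted* if its boundary misses the tori. A *block* is a compact connected subsurface $L$ whose complementary components have noncompact pieces as closures. Let $V_L\le G$ be its pointwise stabilizer. If $L$ is adapted, let $Q_L\le Q$ be the subgroup that fixes the tori in $L$ and preserves $\hat E(D)$ for each complementary piece $D$. The groups $V_L$ and $Q_L$ form neighbourhood bases at the identity.

**Lemma 2.2.** *(a) $N$ acts transitively on isotopy classes of handle systems.*

*(b) There is a surjective homomorphism $\pi:Q\to G/N$, compatible with the actions on $E$, such that $\pi^{-1}(NV_L/N)=\mathfrak SQ_L$ for every adapted block $L$.*

*The same holds for a piece in place of $\Sigma$, with its boundary fixed.*

*Proof.* (a) Suppose first that an exhaustion by blocks is adapted to both systems. The boundary curves of the exhaustion cut $\Sigma$ into compact surfaces. In each of these, both systems have as many tori as the genus, so they differ by a homeomorphism fixing the boundary. The product of these homeomorphisms lies in $N$.

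In general, choose an exhaustion whose terms are alternately adapted to the two systems. Compare each system with a third one for which all the terms are adapted.

(b) Let $\tilde G$ be the group of orientation-preserving homeomorphisms of $\Sigma$ permuting the tori. Every homeomorphism of $\hat E$ extends to an orientation-preserving homeomorphism of the sphere, so $\tilde G\to Q$ is onto. By (a), $\tilde G\to G/N$ is onto.

Let $h\in\tilde G$ induce $q\in Q$. Then $h\in NV_L$ if and only if $h$ agrees on $L$ with a compactly supported homeomorphism. Take a large adapted block $L'\supset L\cup h(L)$. By change of coordinates, the condition is that, for each complementary piece $D$ of $L$, the pieces $D$ and $h(D)$ have the same ends and meet $L'$ in surfaces of the same genus. This says exactly that $q\in\mathfrak SQ_L$.

In particular, the kernel of $\tilde G\to Q$ maps into $\bigcap_LNV_L=N$. This defines $\pi$. ∎

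Each clopen $U\subset\hat E$ equals $\hat E(D)$ for an adapted piece $D$, and we put $[U]=[D]$. By (a), $[U]=[U']$ if and only if $U\cong U'$, and every equation $[U]=v+w$ is realized by a clopen partition of $U$. This gives *refinement*: if $w\le\sum v_k$, then $w=\sum w_k$ with $w_k\le v_k$. In particular, sums of ideals are ideals.

The group $\mathfrak SQ_L$ is generated by $Q_L$ and finitely many transpositions. Hence
$$Q\text{ has (FG)}\iff G/N\text{ has (FG)}.\tag{2.1}$$

### 2.3. Decompositions

Call a clopen set $A\subset\hat E$ *centred* at an end $x\in A$ if every clopen subset of $A$ missing $x$ has class in $I_x$. An adapted piece $D$ is centred exactly when $\hat E(D)$ is. The next lemma is the usual shift argument; compare [MR, Lemma 4.18].

**Lemma 2.3 (absorption).** *If $T$ is a clopen neighbourhood of $x$ and $[U]\in I_x$, then $T\sqcup U\cong T$ by a homeomorphism fixing $x$. In particular, if $A$ is centred at $x$, then $(T,x)\cong(A,x)$ for every clopen neighbourhood $T\subset A$ of $x$.*

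*Proof.* Choose disjoint copies $U_1,U_2,\dots$ of $U$ in $T\setminus\{x\}$ converging to $x$. Shift $U\to U_1\to U_2\to\cdots$. ∎

**Lemma 2.4.** *If $G$ is locally CB, then $\Sigma$ has a decomposition.*

*Proof.* By [MR, Theorem 1.4], $E$ has a finite clopen partition in which each part is either self-similar or homeomorphic to a clopen subset of a self-similar part. (A puncture is a self-similar singleton.) Extend the parts to disjoint clopen subsets of $\hat E$, adding no tori to the planar ones.

Let $A$ be a self-similar part. By compactness there is $x\in A$ every neighbourhood $T$ of which contains a clopen copy $h(A)$. Let $U\subset A$ be clopen and miss $x$. If $h(x)=x$, then $h(U)\subset T\setminus\{x\}$. Otherwise $h$ maps a small neighbourhood of $x$, which contains a copy of $U$, into $T\setminus\{x\}$. Also, if $A$ meets $E_\infty$, then $x\in E_\infty$ and $t\in I_x$. So the extension of $A$ is centred at $x$.

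Each remaining part is either centred or has class in some such $I_x$. In the second case, merge it with the corresponding centred set. If the genus is infinite, merge the finitely many leftover tori with a nonplanar centred set. Realize the resulting sets by disjoint pieces, and then minimize $m$. ∎

In the rest of this section and in Sections 3–5, fix a decomposition and a handle system for which it is adapted. To prove Theorem A, we show that $G$ has (FG) if and only if (1)–(3) hold.

Put $A_i=\hat E(D_i)$. The remaining set $A_0$ is finite, and is either empty or all of $\mathcal H$. Minimality of $m$ gives
$$[A_i]\notin I_j\qquad(i\ne j),\tag{2.2}$$
since otherwise $A_i\cup A_j$ would be centred at $x_j$.

If $q\in Q$ and $q(x_i)\in A_j\setminus\{x_j\}$, then $[A_i]\in I_j$ by absorption, so $j=i$. Thus $Qx_i\subset A_i\cup\{x_1,\dots,x_m\}$ for every $i$. It follows that each orbit $Qx_i$ lies either in $A_i$ or in $\{x_1,\dots,x_m\}$. Consequently the points $q(x_1),\dots,q(x_m)$ always lie in distinct sets $A_j$, and
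$$Q_0=\{q\in Q: q(x_i)\in A_i\text{ for all }i\}$$
is an open normal subgroup of finite index. Define $G_0\lhd G$ in the same way. Let $B=\prod_{i=0}^m\operatorname{Homeo}(A_i)$, an open subgroup of $Q_0$.

## 3. The action on ends and handles

**Proposition 3.1.** *$Q$ has (FG) if and only if (1) and (2) hold.*

**Lemma 3.2.** *If $A$ is centred at $x$ and $T\subset A$ is a clopen neighbourhood of $x$, then $\operatorname{Homeo}(A)$ is generated by $\operatorname{Homeo}(T)$ and one element.*

*Proof.* Let $s$ be an involution exchanging $P=A\setminus T$ with a copy of $P$ in $T\setminus\{x\}$. Let $q\in\operatorname{Homeo}(A)$. Replacing $q$ by $sq$ if necessary, assume $q(x)\in T$. Choose a copy $P'$ of $P$ in $T\cap q^{-1}T$ that misses $x$ and $q^{-1}x$.

By absorption, every homeomorphism between clopen subsets of $T$ missing $x$ extends to $T$. So there are $a,b\in\operatorname{Homeo}(T)$ with $as(P)=P'$ and $bqas|_P=s|_P$. Then $sbqas\in\operatorname{Homeo}(T)$. ∎

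By this lemma and §2.1, $Q$ has (FG) if and only if $Q_0$ is finitely generated over $B$.

Let $\mathbb T=\bigoplus_{i\ne j}I_{ij}$, viewed as a monoid of matrices. We also write $v_{ij}$ for the matrix with the single entry $v$ in position $(i,j)$, and set $v_{ii}=0$. Thus $F$ is a quotient of $K_0(\mathbb T)$.

For $q\in Q_0$ and $i\ne j$, the set $A_i\cap q^{-1}A_j$ misses $x_i$, and its image misses $x_j$. The classes of these sets therefore form a matrix $w(q)\in\mathbb T$.

**Lemma 3.3.** *(a) If $w(q)=w(q')$, then $q'\in BqB$. The matrix $w(q^{-1})$ is the transpose of $w(q)$.*

*(b) Let $w,w'\in\mathbb T$, $i\neq j$, $j\ne k$ and $v\in I_i\cap I_j\cap I_k$. There are $q,q'\in Q_0$ with*
$$w(q)=w+v_{ij},\qquad w(q')=w'+v_{jk},\qquad w(q'q)=w+w'+v_{ik}.$$

*Proof.* (a) The diagonal sets $A_i\cap q^{-1}A_i$ contain $x_i$, so they have class $[A_i]$. Hence some $b\in B$ maps $A_i\cap q^{-1}A_j$ to $A_i\cap q'^{-1}A_j$ for all $i,j$. Then $q'bq^{-1}\in B$. The second assertion is clear.

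(b) Take any disjoint clopen sets $U_{ab}\subset A_a\setminus\{x_a\}$ with classes in $I_{ab}$. By absorption, $(A_b\setminus\bigcup_cU_{bc})\cup\bigcup_aU_{ab}$ is homeomorphic to $A_b$, fixing $x_b$. So there is $q\in Q_0$, fixing all the $x_a$, with $A_a\cap q^{-1}A_b=U_{ab}$.

Construct $q$ in this way. To construct $q'$, use for $v_{jk}$ the copy of $v$ that $q$ moved from $A_i$ to $A_j$. Choose the sets realizing $w'$ inside the neighbourhoods $A_a\cap qA_a$ of the points $x_a$. ∎

*Proof of Proposition 3.1.* **Necessity.** Suppose $Q_0=\langle B,q_1,\dots,q_r\rangle$. For $q,q'\in Q_0$ and indices $i,j,k$ not all equal, the set
$$A_i\cap q^{-1}A_j\cap(q'q)^{-1}A_k$$
has a class $v\in I_i\cap I_j\cap I_k$. It contributes $v_{ij}$, $v_{jk}$ and $v_{ik}$ to the matrices of $q$, $q'$ and $q'q$ respectively. Hence $q\mapsto w(q)$ induces a homomorphism $Q_0\to F$. It is onto and kills $B$, which proves (2).

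Put $A_S=\bigcup_{i\in S}A_i$ and $d(q)=[A_S\,\triangle\,q^{-1}A_S]\in J_S$. Then $d(q'q)\le d(q')+d(q)$, $d(q^{-1})=d(q)$, and $d$ vanishes on $B$. Every element of $J_S$ is a value of $d$. So $\sum_k d(q_k)$ is an order unit, which proves (1).

**Sufficiency.** By (1), choose $u^{ij}=u^{ji}\in I_{ij}$ such that $\sum_{i\in S,j\notin S}u^{ij}$ is an order unit of $J_S$ for every $S$. Let $H$ be generated by $B$, by elements with matrices $(u^{ij})_{ij}$, and by finitely many elements whose matrices generate $F$.

Let $Z=w(H)$. By Lemma 3.3(a), $q\in H$ if and only if $w(q)\in Z$. By Lemma 3.3(b) with $v=0$, the set $Z$ has the two-out-of-three property. Write $\sigma_{ij}(v)=v_{ij}+v_{ji}$.

*Step 1: if $v\le u^{ij}$, then $\sigma_{ij}(v)\in Z$.* Write $u^{ij}=v+v'$. Apply Lemma 3.3(b), with $k=i$, to the matrices $v_{ij}+v'_{ij}$ and $v_{ji}+v'_{ji}$ of $Z$.

*Step 2: if $i,j,k$ are distinct and $\sigma_{ij}(v),\sigma_{jk}(v)\in Z$, then $\sigma_{ik}(v)$ and $v_{ij}+v_{jk}+v_{ki}$ lie in $Z$.* Choose copies of $v$ in $A_i,A_j,A_k$ missing the centres, and let the symmetric group permute them. Two transpositions lie in $H$, so all six permutations do.

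*Step 3: $\sigma_{ij}(v)\in Z$ for all $v\in I_{ij}$.* For each $S$ containing $i$ but not $j$, we have $v\in J_S$. Apply refinement successively for these finitely many $S$. This writes $v$ as a sum of elements $v'$, each with the following property: for every such $S$ there are $k\in S$ and $l\notin S$ with $v'\le u^{kl}$. So the graph with edge set $\{kl:v'\le u^{kl}\}$ connects $i$ to $j$. Steps 1 and 2 give $\sigma_{ij}(v')\in Z$, and we sum over $v'$.

By Step 3, $w+w^{\mathsf T}\in Z$ for every $w\in\mathbb T$. Also $Z$ contains the defining relations of $F$ and a generating set of $F$, so it generates $K_0(\mathbb T)$. Lemma 2.1 gives $Z=\mathbb T$, and hence $H=Q_0$. ∎

## 4. Flux across curves: necessity in Theorem A

Suppose $G$ has (FG). Then (1) and (2) hold by (2.1) and Proposition 3.1. Suppose $D_1$ is planar and the index $1$ is not exceptional. We prove (3) for this index.

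If $[A_1]\in I_1$, then $w+[A_1]=[A_1]$ for all $w\in I_1$. So $[A_1]$ is an order unit and $K_0(I_1)=0$. We may therefore assume $[A_1]\notin I_1$, in which case $G_0$ fixes $x=x_1$.

Put $J=J_{\{1\}}$, which has an order unit. The image of $K_0(J)$ in $K_0(I_1)$ is finitely generated. Indeed, it is the image of $F$ under the map that sends $v_{1j}$ to $v$, sends $v_{j1}$ to $-v$, and kills the other generators.

Let $\Omega$ be the set of ends whose $G_0$-orbit misses $A_1$. It contains $x_2,\dots,x_m$. If $I_2\not\subset I_1$ and $\Sigma$ is planar, then by compactness some point of $A_2\setminus\{x_2\}$ has no neighbourhood with class in $I_1$. This point also lies in $\Omega$. Since $1$ is not exceptional, we conclude that
$$\Sigma\text{ has positive genus, or }|\Omega|\ge2.\tag{4.1}$$

A *test path* is an oriented closed curve, or an oriented proper line with both ends in $\Omega$. The group $G_0$ acts on isotopy classes of test paths. Filling in the ends of $D_1$ gives a disc. For a test path $\gamma$ and $z\in A_1$, let $n_\gamma(z)$ be the algebraic intersection number of $\gamma$ with a path from $z$ to $x$ in this disc. The function $n_\gamma$ depends only on the isotopy class of $\gamma$, is locally constant, and vanishes at $x$.

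For $f\in G_0$, put $A_f=A_1\cap f^{-1}A_1$. Both $A_1\setminus A_f$ and $A_1\setminus fA_f$ have class in $J$. Cover $A_f$ by finitely many disjoint pieces in $D_1\cap f^{-1}D_1$, and let $\mathcal P_f$ be the resulting partition of $A_f$. For every $\gamma$, the function
$$z\longmapsto n_{f\gamma}(fz)-n_\gamma(z)\tag{4.2}$$
is constant on each part of $\mathcal P_f$. To see this, join two points of a part by a path $\rho$ in the corresponding filled piece, and use $\gamma\cdot\rho=f\gamma\cdot f\rho$. The function (4.2) vanishes on the part containing $x$. It vanishes identically if $f\in V_K$.

Write $G_0=\langle V_K,f_1,\dots,f_r\rangle$. Let $\mathcal U$ be the finite set of parts of the partitions $\mathcal P_{f_k}$ that do not contain $x$. Let $I'\subset I_1$ be the ideal generated by $J$ and the classes of the sets in $\mathcal U$, and let $\Gamma'\le K_0(I_1)$ be the subgroup they generate. Then $I'$ has an order unit and $\Gamma'$ is finitely generated. We show that $I'=I_1$ and $\Gamma'=K_0(I_1)$.

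On compact open subsets of $A_1\setminus\{x\}$, define the finitely additive measure $\mu(U)=[U]\in K_0(I_1)/\Gamma'$. Let $Y$ be the set of points of $A_1\setminus\{x\}$ with no clopen neighbourhood whose class is in $I'$. Since $J\subset I'$, the set $Y$ is $G_0$-invariant. Consider the following conditions on $f\in G_0$:
$$\int n_{f\gamma}\,d\mu=\int n_\gamma\,d\mu
\quad\text{and}\quad
n_{f\gamma}\circ f=n_\gamma\text{ on }Y,
\qquad\text{for all test paths }\gamma.\tag{4.3}$$
They define a subgroup. This subgroup contains $V_K$ and each $f_k$, for three reasons: homeomorphisms preserve $\mu$; the measure $\mu$ vanishes on all clopen subsets of a set with class in $J$; and the sets in $\mathcal U$ have measure zero and miss $Y$. Thus (4.3) holds for every $f\in G_0$.

By (4.1), there are a test path $\gamma$ and a simple closed curve $\beta$, both disjoint from $D_1$, with $\gamma\cdot\beta=1$. Let $U\subset A_1\setminus\{x\}$ be compact and open, and let $W\subset D_1$ be a piece with end set $U$. Let $f$ be the Dehn twist about a band sum $\delta$ of the curves $\partial W$ and $\beta$.

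Then $f\gamma-\gamma$ is homologous to $\pm\delta$. Hence $n_\gamma=0$ and $n_{f\gamma}=\pm1_U$. Since $f$ fixes every end, (4.3) gives $\mu(U)=0$ and $U\cap Y=\emptyset$. So the image of $[U]$ lies in $\Gamma'$, and $[U]\in I'$ by compactness. Every element of $I_1$ is such a class $[U]$. This proves (3). ∎

## 5. Generating all Dehn twists: sufficiency in Theorem A

Assume (1)–(3), and fix an open subgroup $V\le G$. Call a subset of $G$ *small* if it lies in a subgroup that is finitely generated over $V$. Finite unions, conjugates and closures of small sets are small, and so are the subgroups they generate. By (2.1) and Proposition 3.1, it suffices to prove that the set of all Dehn twists is small.

Let $R$ be $\Sigma$ or a piece. Let $R_1,\dots,R_k$ be disjoint pieces in its interior, such that the rest of $R$ has compact planar closure $C$. For each pair $a\ne b$, choose a band in $C$ joining $\partial R_a$ to $\partial R_b$.

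A *bridge* $\alpha\#\beta$ is a simple closed curve formed by the two sides of this band and proper arcs $\alpha\subset R_a$ and $\beta\subset R_b$. We require an arc to be nonseparating whenever its piece has positive genus.

**Lemma 5.1.** *Every Dehn twist in $R$ lies in the group generated by twists about curves in $C$, curves in the $R_a$, and bridges.*

*Proof.* Twists in $C$ act transitively on isotopy classes of bands joining two given boundary components. So we may use any bands.

A given curve lies in a compact surface $S=C\cup S_1\cup\dots\cup S_k$, where $S_a\subset R_a$ is connected and has positive genus if $R_a$ does. We show that $\operatorname{Map}(S)$ is generated by twists of the stated kinds. We induct on the number of components of $\partial S$ lying in the $S_a$.

If there are none, then $S$ has at most one boundary component. List the handles of $S_1$, then those of $S_2$, and so on. Each Lickorish generator [FM, §4.4] lies in one handle or joins two consecutive handles. So the generators can be chosen to lie in some $S_a$ or to be bridges.

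Otherwise, cap a component of $\partial S$ lying in $S_a$, obtaining $S'$. The generators of $\operatorname{Map}(S')$ lift to twists of the same kinds. By the Birman exact sequence [FM, §4.2], the kernel of $\operatorname{Map}(S)\to\operatorname{Map}(S')$ is generated by the boundary twist and by pushes of the cap along generators of $\pi_1(S')$.

Each $\pi_1(S'_b)$ is generated by simple loops based on $\partial R_b$, and these can be taken nonseparating if $S'_b$ has positive genus. So $\pi_1(S')$ is generated by simple loops in $S'_a$ and by bridges through the cap. Up to the boundary twist, the push along such a loop is a product of opposite twists about two parallel copies of it. These twists are of the stated kinds. ∎

**Lemma 5.2.** *Each $G(D_i)$ is small.*

*Proof.* Choose an adapted piece $T\subset D_i$ containing $x_i$ with $G(T)\le V$. Write $D_i=P\natural T$, so that $[P]\in I_i$. Write $T=P'\natural T'$, with $P'\cong P$ and $x_i\in T'$.

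Apply Lemma 5.1 to $D_i$ and the pieces $P,P',T'$. The twists in $C$ generate a finitely generated group. All the other generators are supported in $P'\natural T'=T$, in $P\natural T'$, or in $P\natural P'$. For a suitable band, a half twist exchanging $P$ and $P'$ carries $P\natural T'$ to $T$. The piece $P\natural P'$ has class in $I_i$, so it can be exchanged with a copy in $T'$. Hence the twists in $D_i$ form a small set.

By Lemma 2.2 for $D_i$ and Lemma 3.2, $G(D_i)$ is generated by the closure of the group generated by these twists, by $G(T)$, and by one more element. ∎

If $K$ has positive genus, let $D_0\subset K$ be a compact piece carrying that genus. The group $G(D_0)$ is finitely generated. So the group $H_0$ generated by all the $G(D_a)$ is small. Apply Lemma 5.1 to $\Sigma$ and the pieces $D_a$. It remains to show that the twists about bridges form a small set.

If $D_a$ has positive genus, its nonseparating arcs with the given endpoints form one $G(D_a)$-orbit. Choose one and call it *basic*.

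If $D_a$ is planar, an arc cuts it into an *inner* side, adjacent to the band, and an *outer* side. Call the arc *full* if its outer side is a disc, and *ordinary* if its outer side contains $x_a$. The outer side of an ordinary arc has class $[D_a]$, by absorption. So the $G(D_a)$-orbit of an ordinary arc is determined by the class in $I_a$ of its inner side.

Suppose also that $I_a$ has an order unit and $K_0(I_a)$ is finitely generated. As *basic* arcs we then take a full arc and finitely many ordinary arcs whose classes include an order unit and generate $K_0(I_a)$.

**Lemma 5.3.** *Suppose $D_a$ has basic arcs. Let $H\ge H_0$ and fix $\beta\subset D_b$. If $H$ contains the twist about $\alpha\#\beta$ for every basic $\alpha$, then it contains the twist about every bridge $\alpha\#\beta$.*

*Proof.* Only the case of planar $D_a$ needs proof. Suppose that the inner side $W$ of $\alpha$ is the boundary connected sum of the inner sides $W',W''$ of arcs $\alpha',\alpha''$. Let $\bar\beta$ be the curve formed by $\beta$ and the end of the band.

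There is a lantern with boundary curves $\partial W'$, $\partial W''$, $\bar\beta$, $\alpha\#\beta$ and interior curves $\partial W$, $\alpha'\#\beta$, $\alpha''\#\beta$. Four of its seven twists lie in $H_0$. By the lantern relation [FM, §5.1], if $H$ contains two of the three bridge twists, then it contains the third.

So the classes of the ordinary arcs whose twists lie in $H$ have the two-out-of-three property. By Lemma 2.1, they are all of $I_a$. If $\alpha$ is not ordinary, then a full arc splits into $\alpha$ and an ordinary arc, and the lantern relation applies once more. ∎

Suppose no index is exceptional. By (3), every $D_a$ has basic arcs. Adjoin to $H_0$ the finitely many twists about bridges made of two basic arcs. Apply Lemma 5.3 in one variable and then in the other. The resulting small group contains all bridge twists.

Suppose instead that the index $1$ is exceptional. If $m=1$, there are no bridges. If $m=2$, then $I_2=I_{12}$ has an order unit by (1), and $K_0(I_2)=F$ is finitely generated by (2). So $D_2$ has basic arcs $\beta$.

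If $\beta$ is full, every $\alpha\#\beta$ is isotopic into $D_1$. If $\beta$ is ordinary with inner side $W$, every $\alpha\#\beta$ lies in $D_1\natural W$. Since $[W]\in I_1\cap I_2$, absorption shows that this piece is the image of $D_1$ under an element of $G$. Adjoin these finitely many elements to $H_0$, and apply Lemma 5.3 in the variable $\beta$.

This completes the proof of Theorem A. ∎

## 6. Geometry: Theorems B and C

A subsurface is *nondisplaceable* if it meets each of its images under homeomorphisms of $\Sigma$.

**Lemma 6.1.** *Suppose $\Sigma$ has a decomposition and no compact connected nondisplaceable subsurface. Then either $\Sigma$ is two-sided, or it has genus $0$ or $\infty$ and $E$ is self-similar.*

*Proof.* The genus is $0$ or $\infty$, since otherwise $K$ is nondisplaceable. If $m=1$, then $E$ is self-similar by absorption.

Suppose $m\ge3$ and $f(K)\cap K=\emptyset$, say $f(K)\subset D_1$. Then $\Sigma\setminus D_1$ lies in a single $f(D_j)$. But it contains at least two of the ends $f(x_i)$, a contradiction.

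Suppose $m=2$ and $I_1\not\subset I_2$. Then $x_1$ and $x_2$ lie in different orbits, so $G=G_0$. Take a pair of pants $S$ whose complementary pieces are $D_2$, a piece $W$ with $[W]\in I_1\setminus I_2$, and a piece containing $x_1$.

If $f(S)\cap S=\emptyset$, there are complementary pieces $R,R'$ with $f(\Sigma\setminus R')\subset R$. One of them is $D_2$, since $f(x_2)\in A_2$. Replacing $f$ by $f^{-1}$ if necessary, assume $R=D_2$. Then $x_1\in R'$, so $f(W)\subset D_2$. Since $x_2\notin f(W)$, we get $[W]\in I_2$, a contradiction. By symmetry, $I_1=I_2$. ∎

Call a metric space *coarsely proper* if, for some $r$, all its bounded $r$-separated subsets are finite. Any space quasi-isometric to a proper space is coarsely proper.

**Proposition 6.2.** *If $G$ is CB generated and $\Sigma$ has a compact connected nondisplaceable subsurface, then $G$ has infinite asymptotic dimension and is not coarsely proper.*

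*Proof.* The first assertion is [KS, Theorem 1.2], which has no stability hypothesis.

Enlarge the subsurface to an essential finite-type subsurface $S$ of high complexity with $V_S$ CB. Let $\eta$ be a finite filling set of curves in $S$, and let $d_S$ denote subsurface projection distance. Mann and Rafi [MR, §2] construct a continuous length function on $G$ that bounds $d_S(\eta,f\eta)$ from above, up to an additive constant. Such a function is bounded on CB sets. So $d_S(\eta,f\eta)\le C|f|+C$ for some $C$, where $|f|$ is word length.

Choose an essential curve outside $S$, and move it by a mapping class to a curve crossing $\partial S$. Then apply a high power of a pseudo-Anosov map of $S$. This gives a curve $\beta$ crossing $\partial S$ with $d_S(\eta,\beta)$ as large as we like. The twist group $\langle\tau_\beta\rangle$ lies in a conjugate of $V_S$, so it is bounded.

For all sufficiently large $|n|$, some arc of $\tau_\beta^n(\eta)\cap S$ is parallel to an arc of $\beta\cap S$. Hence $d_S(\eta,\tau_\beta^n\eta)\ge d_S(\eta,\beta)-O(1)$. So, given $r$, we can choose $\beta$ and $n_0$ such that $\langle\tau_\beta^{n_0}\rangle$ is infinite, bounded and $r$-separated. ∎

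**Proposition 6.3.** *Let $\Sigma$ be two-sided, with ideal $I$. Then $G$ is locally CB.*

*(a) If $I$ has a largest element, then $G$ is coarsely equivalent to $K_0(I)$.*

*(b) If $I$ has no largest element and $G$ is CB generated, then $G$ has infinite asymptotic dimension and is not coarsely proper.*

*Proof.* By (2.2), $[A_i]\notin I$, so $G$ preserves $\{x_1,x_2\}$. As in [SC], we consider the curves separating $x_1$ from $x_2$. Write $a<b$ if $a$ lies on the $x_1$-side of $b$, and let $[a,b]\in I$ be the class of the region between them.

By absorption, the $x_i$-side of any such curve is homeomorphic to $D_i$. So $G_0$ acts transitively on these curves, and on the pairs $a<b$ with a given value of $[a,b]$. Let $c$ be the core of $K$. Its stabilizer in $G_0$ is the open subgroup $V=G(D_1)G(D_2)$. Each factor is conjugate into any identity neighbourhood, so $V$ is CB.

(a) For $y<a,b<z$, put
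$$\delta(a,b)=[a,z]-[b,z]=[y,b]-[y,a]\in K_0(I).$$
This is independent of $y$ and $z$. Let $\epsilon(f)=\pm1$ according as $f$ fixes or exchanges $x_1,x_2$. Then $\delta(fa,fb)=\epsilon(f)\delta(a,b)$. Therefore
$$f\longmapsto(\delta(c,fc),\epsilon(f))$$
is a homomorphism $G\to K_0(I)\rtimes\{\pm1\}$. Its kernel is open, and its image contains $K_0(I)$.

Let $e$ be largest in $I$, and fix $h\in G_0$ with $c<hc$ and $[c,hc]=e$. Let $f$ be in the kernel, and take $z>c,fc$. Then $[c,z]+w=[fc,z]+w$ for some $w\in I$. Enlarging $w$, we may assume that both sides equal $e$. Move $z$ towards $x_2$ across a copy of $w$, so that $[c,z]=[fc,z]=e$.

Now $z$ and $f^{-1}z$ both lie in $Vhc$, so $f\in VhVh^{-1}V$. Thus the kernel is CB. The quotient map by a closed normal CB subgroup is a coarse equivalence [Ro, Proposition 4.37]. This proves (a).

(b) By Theorem A, $I$ has an order unit $u$. If $(n+1)u\le nu$ for some $n$, then $nu$ is largest, so this never happens. Tarski's theorem [TW, Theorem 11.1] states that there is then an additive map $\lambda:I\to[0,\infty]$ with $\lambda(u)=1$. It takes finite values because $u$ is an order unit.

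We define a $G$-invariant pseudometric $d$ on our curves, adapting the length functions of [GRV].

- Suppose that $t\notin I$, or that some $w\in I$ has infinite genus. In the latter case $w+t=w$, so $\lambda(t)=0$. In both cases $\lambda$ defines an invariant measure on the compact open subsets of $E\setminus\{x_1,x_2\}$. Let $d(a,b)$ be the measure of the symmetric difference of the end sets of the $x_1$-sides of $a$ and $b$.
- Otherwise, $t\in I$ and every element of $I$ has finite genus. Replace $u$ by $t$. Let $\mathcal V_i(a)$ be the image of the homology of the $x_i$-side of $a$ in $H_1(\Sigma;\mathbb Q)$ modulo the radical of the intersection form. Put
$$d(a,b)=\sum_{i=1,2}\dim\frac{\mathcal V_i(a)+\mathcal V_i(b)}{\mathcal V_i(a)\cap\mathcal V_i(b)}<\infty.$$

In either case $f\mapsto d(c,fc)$ is a continuous length function, so it is at most a constant multiple of word length.

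Choose pairwise disjoint pieces $U_n\natural U_n'$ for $n\in\mathbb N$, each meeting $c$ in one arc. Here $U_n\subset D_1$ and $U'_n\subset D_2$ have class $u$ and miss the centres. These pieces lie in one $V$-orbit. So there are $V$-conjugate half twists $\sigma_n$, supported in them, that exchange $U_n$ and $U_n'$. The $\sigma_n$ commute and have uniformly bounded word length.

For finite $s\subset\mathbb N$, put $f_s=\prod_{n\in s}\sigma_n$. Then $d(f_sc,f_{s'}c)\ge|s\triangle s'|$. So $s\mapsto f_s$ is a quasi-isometric embedding of the infinite Hamming cube. This cube contains every $\mathbb Z^k$ isometrically and is not coarsely proper. ∎

*Proof of Theorems B and C.* If the genus is $0$ or $\infty$ and $E$ is self-similar, then $G$ is CB [MR, Proposition 3.1]. By Lemmas 2.4 and 6.1, every other CB generated $G$ falls under Proposition 6.2 or 6.3.

In cases 6.2 and 6.3(b), $G$ is not CB and satisfies the second alternative of Theorem C. In case 6.3(a), $G$ is CB exactly when $K_0(I)$ is finite. If $G$ is CB generated in that case, then $K_0(I)=F$ is finitely generated, and the coarse equivalence is a quasi-isometry [Ro]. ∎

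## 7. Realizing every countable abelian group

We identify compact metrizable totally disconnected spaces with the planar surfaces having them as end spaces. Addition is then disjoint union.

**Theorem 7.1.** *For every countable abelian group $\Gamma$, there is an ideal $I$ of planar surfaces that has a largest element and satisfies $K_0(I)\cong\Gamma$.*

Ketonen [Ke] proved that every countable commutative semigroup embeds in the monoid of these spaces. His theorem realizes $\Gamma$ as a subgroup of some $K_0(I)$. We need equality, so we give a direct construction. The idea is to encode a $\Gamma$-valued measure by counting points in finite sets.

### Step 1: a measure on the Cantor set

Let $(\gamma_n)_{n\geq0}$ list each element of $\Gamma$ infinitely often. On $Y=\{0,1\}^{\mathbb N}$, define a finitely additive $\Gamma$-valued measure $\nu$ on clopen sets by its values on cylinders:
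$$\nu(Y)=0,\qquad \nu(s0)=\gamma_{|s|},\qquad\nu(s1)=\nu(s)-\gamma_{|s|}.$$
Every nonempty clopen set has nonempty proper clopen subsets of every measure. So if two nonempty clopen sets have equal measure, any splitting of one can be matched by a splitting of the other. By back-and-forth, there is a $\nu$-preserving homeomorphism between them.

Applying this to sets and their complements, we obtain a $\nu$-preserving action of a countable free group $\Lambda$ on $Y$ that is transitive on the nonempty proper clopen sets of each measure.

### Step 2: recovering the measure by counting

Let
$$X=Y\times\{S\subset\Lambda:1\in S\},$$
with the product topology, and identify $Y$ with $Y\times\{\Lambda\}$. For $y\in Y$ and finite nonempty $S\subset\Lambda$, put
$$R(y,S)=\{(s^{-1}y,s^{-1}S):s\in S\}\subset X.$$
Since $\Lambda$ is torsion-free, the sets $s^{-1}S$ for $s\in S$ are distinct. They are exactly the left translates of $S$ that contain $1$. Let $\mathcal R$ be the countable family of sets $R(y,S)$ with $y$ in a fixed countable dense subset of $Y$.

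Each $g\in\Lambda$ gives a homeomorphism $(y,S)\mapsto(gy,gS)$ from the clopen set $\{g^{-1}\in S\}$ of $X$ to the clopen set $\{g\in S\}$. It preserves membership in each $R\in\mathcal R$.

**Lemma 7.2.** *If $\psi:X\to\mathbb Z$ is locally constant and sums to zero over every $R\in\mathcal R$, then $\int_Y\psi\,d\nu=0$.*

*Proof.* By Möbius inversion,
$$\psi(y,S)=\sum_{1\in T\subset S}\psi_T(y),$$
where $T$ ranges over finite sets, each $\psi_T$ is locally constant, and only finitely many $\psi_T$ are nonzero. By continuity, $\psi$ sums to zero over $R(y,S)$ for every $y\in Y$. That is,
$$\sum_{\emptyset\ne T\subset S}\ \sum_{s\in T}\psi_{s^{-1}T}(s^{-1}y)=0.$$
Induction on $|S|$ gives $\sum_{s\in S}\psi_{s^{-1}S}(s^{-1}y)=0$ for every finite nonempty $S$. Since $\nu$ is invariant,
$$\sum_{s\in S}\int\psi_{s^{-1}S}\,d\nu=0.$$
Sum this over one $S$ from each translation class. Each finite set $T\ni1$ occurs exactly once, so
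$$\int\psi(y,\Lambda)\,d\nu=\sum_T\int\psi_T\,d\nu=0.\qquad∎$$

### Step 3: making the finite sets topologically visible

We label points using Cantor–Bendixson rank, a classical device also used in [MR2, JM]. Say that a point has *kind $n$*, for $n\ge1$, if all its neighbourhoods are uncountable and it is a limit of points of rank $n-1$ but not of points of rank $n$.

Form $M_n$ by identifying the top point of $\omega^n+1$ with a point of a Cantor set. The identified point has kind $n$, and no other point of $M_n$ has any kind. Let $M=\{\infty\}\cup\bigsqcup_nM_n$ be the one-point compactification.

Let $(R_n)_{n\ge1}$ list each member of $\mathcal R$ infinitely often. Define the closed subspace
$$X^*=(X\times\{\infty\})\ \cup\ \bigcup_n(R_n\times M_n)\ \subset\ X\times M,$$
and identify $X$ with $X\times\{\infty\}$. In $X^*$, a point of $X$ either has a perfect neighbourhood or is a limit of points of every finite rank. So the points of kind $n$ are exactly one point in each $\{p\}\times M_n$, for $p\in R_n$.

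Let $U=\bigsqcup_kU_k$ be a finite abstract disjoint union of clopen subsets of $X^*$. Put
$$\psi_U=\sum_k1_{U_k\cap X},\qquad \mu(U)=\int_Y\psi_U\,d\nu .$$
By compactness, $U_k$ agrees with $X^*\cap((U_k\cap X)\times M)$ outside finitely many of the sets $R_n\times M_n$. So for all large $n$, the space $U$ has exactly $\sum_{p\in R_n}\psi_U(p)$ points of kind $n$.

If $U\cong U'$, it follows that $\psi_U-\psi_{U'}$ sums to zero over every member of $\mathcal R$. By Lemma 7.2, **$\mu(U)$ depends only on the homeomorphism type of $U$.**

### Step 4: removing all other invariants

Let $O=X^*\setminus Y$, and let $P$ be the one-point compactification of $O\times\mathbb N$. Place a copy of $P$ at each vertex of the rooted binary tree, and compactify by the ends of the tree. Call the result $Z$, and put $z=[Z]$.

By absorption at an end of the tree, $Z$ absorbs every clopen subset of $P$. Since $z=[P]+2z$, we get $2z=z$. Every clopen subset of $Z$ is a finite disjoint union of copies of $Z$ and of clopen subsets of $P$. Hence
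$$w+z=z\qquad\text{for all }w\le z.\tag{7.1}$$
This applies in particular to the class of any compact open subset of $O$.

Let $I$ be the ideal generated by $e=[X^*]+z$. By refinement, each of its elements has the form $[U]+w$, with $U$ as in Step 3 and $w\le z$.

Suppose such a space $U$ is homeomorphic to a clopen subset of $Z$. Every point of $Z$ outside the copies of $O$ is an accumulation point of points of kind $1$, whereas $U$ has only finitely many points of kind $1$. So $U$ is homeomorphic to a finite disjoint union of compact open subsets of $O$, and $\mu(U)=0$. By refinement, the formula $\mu([U]+w)=\mu(U)$ therefore gives a well-defined additive map $I\to\Gamma$. It is surjective.

For clopen $C\subset Y$, put $\langle C\rangle=[U]+z$, where $U\subset X^*$ is clopen and $U\cap Y=C$. By (7.1), this is independent of $U$ and is additive in $C$. It is also $\Lambda$-invariant, because the partial homeomorphisms of Step 2 extend to $X^*$ by acting trivially on $M$.

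So for nonempty proper $C$ we can write $\langle C\rangle=\theta(\nu(C))$. Then $\theta(\gamma)+\theta(\gamma')=\theta(\gamma+\gamma')$ and $e=\langle Y\rangle=\theta(0)$. In particular $2e=e$, so $e$ is largest in $I$. Finally,
$$w+e=\theta(\mu(w))\qquad\text{for all }w\in I.$$
Thus $\mu(w)=\mu(w')$ implies $w+e=w'+e$, and $\mu$ induces an isomorphism $K_0(I)\cong\Gamma$. This proves Theorem 7.1. ∎

### Proof of Theorem D

Take $I$ and $e$ as above. Let $D$ be a planar piece whose end space is the one-point compactification, by a point $x$, of countably many copies of a space of class $e$. Then $I_x=I$, the piece $D$ is centred at $x$, and $I_y\subset I$ for every end $y$ of $D$. Moreover $[D]\notin I$, since otherwise absorption would give $K_0(I)=0$.

(a) Glue two copies of $D$ along their boundaries. Since $[D]$ lies in no $I_y$, there is no decomposition with $m=1$. So the surface is two-sided with ideal $I$, and Proposition 6.3(a) applies.

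(b) Glue $D$ to a compact surface of genus $g$ with one boundary component. The end space is self-similar by absorption. Every end other than $x$ has a neighbourhood with class in $I$, and $x$ has none. So $x$ is the unique maximal end.

Write $D=W\natural T$, with $[W]=e$ and $x\in T$. Then $G(W)G(T)$ is an open subgroup. The factor $G(W)$ is conjugate into any identity neighbourhood, since $e\in I_x$.

The complement of a small piece around $x$ has class $gt+w$ for some $w\in I$. As $w\le e$, we can shrink that piece until its complement has class $gt+e$. The piece is then an image of $T$. So $G(T)$ is also conjugate into any identity neighbourhood, and $G$ is locally CB.

Here $m=1$, so (1) and (2) hold trivially. The index $1$ is not exceptional, because $g\ge1$. By Theorem A, $G$ is CB generated if and only if $K_0(I)\cong\Gamma$ is finitely generated. ∎
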